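\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,hyperref}
\usepackage[a4paper,margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathcal P}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Consistency and Sharp Rates for Predictive Recursion\\
via Stochastic Fisher--Rao Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Predictive recursion (Newton's algorithm) estimates a mixing distribution
in one pass through the data. Its convergence theory has relied on
compactness or bounds on likelihood ratios, and its best known
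nonparametric Hellinger rate is just short of $n^{-1/6}$. We determine the
true exponent for Gaussian location mixtures on a convex body in $\R^d$.
With weights $w_n\asymp n^{-\gamma}$, $0<\gamma<1$, the Hellinger error
$H_n$ satisfies
\[
\limsup_{n\to\infty}\frac{\log H_n}{\log n}=-\frac{\min\{\gamma,1-\gamma\}}2
\]
almost surely, for every mixing distribution other than a point mass. The
best rate is therefore $n^{-1/4}$, and smoothness of the mixing
distribution does not improve the exponent. We also prove almost sure
consistency on arbitrary parameter spaces under a Kullback--Leibler support
condition and a mild tail condition. This covers Gaussian location mixtures
on all of $\R^d$ and monotone densities. For the time-averaged recursion we
give a necessary and sufficient condition for consistency, valid for every
kernel. The proofs carry the Fisher--Rao analysis of \cite{GM} over to the
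online setting.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background and Overview}

Let $\{k(\cdot,\theta):\theta\in\Theta\}$ be a jointly measurable family of
probability densities with respect to a $\sigma$-finite measure $dx$. A
mixing measure $\mu\in\PP(\Theta)$ defines the mixture density
\[
f_\mu(x):=\int_\Theta k(x,\theta)\,\mu(d\theta).
\]
Let $X_1,X_2,\ldots$ be independent with density $f$. Given an initial guess
$\mu_0$ and weights $w_n\in(0,1)$, \emph{predictive recursion} (PR) is the
update
\begin{equation}\label{eq:PR}
\mu_n(d\theta)=\Bigl\{1-w_n+w_n\frac{k(X_n,\theta)}{f_{n-1}(X_n)}\Bigr\}
\mu_{n-1}(d\theta),\qquad f_n:=f_{\mu_n}.
\end{equation}
We measure its error by $H_n:=H(f,f_n)$, where
$H^2(f,g):=\int(\sqrt f-\sqrt g)^2$.

The recursion was proposed by Newton, Quintana and Zhang \cite{NQZ,Newton}
as a fast substitute for the Dirichlet process mixture posterior. A version
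for finite $\Theta$ goes back to Smith and Makov \cite{SM}. PR is used in
empirical Bayes estimation and multiple testing \cite{Survey}, and it is a
prototype for predictive approaches to Bayesian inference \cite{FP,FHW}.

Consistency was proved for finite $\Theta$ by Ghosh and Tokdar \cite{GT}, and
in the nonparametric case by Tokdar, Martin and Ghosh \cite{TMG}. The latter
result assumes $\sum w_n^2<\infty$ and
\begin{equation}\label{eq:old}
\sup_{\theta_1,\theta_2,\theta_3}\int
\Bigl(\frac{k(x,\theta_1)}{k(x,\theta_2)}\Bigr)^2k(x,\theta_3)\,dx<\infty .
\end{equation}
This fails for Gaussian location mixtures as soon as $\Theta$ is unbounded,
for example when $\mu_0$ is a normal distribution. Dixit and Martin
\cite{DM} weakened \eqref{eq:old} while keeping $\Theta$ compact.

Martin and Tokdar \cite{MT} obtained a rate. For compact $\Theta$, a mixing
distribution dominated by $\mu_0$, and $w_n\asymp n^{-\gamma}$ with
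$2/3<\gamma<1$, their bound is $H_n=o(n^{-(1-\gamma)/2})$. It approaches
$n^{-1/6}$ as $\gamma\downarrow2/3$, and their simulations suggested that it
is nearly sharp in a minimax sense. Faster rates are known for finite
$\Theta$ \cite{Finite}. Two questions have remained open; see the survey
\cite{Survey}. Is PR consistent without compactness? What is its actual
rate, and does that rate improve when the mixing density is smooth?

We answer the first question for general kernels and the second for Gaussian
location mixtures. In the latter model, on a convex body, we prove
\begin{equation}\label{eq:intro-rate}
H_n^2=O\bigl(n^{\gamma-1}\log n+n^{-\gamma}\log^2n\bigr)
\quad\text{almost surely}
\end{equation}
for all $\gamma\in(0,1)$ and all mixing distributions. We then show that the
exponent cannot be improved for \emph{any} mixing distribution, apart from
point masses when $\gamma\le1/2$. The best choice is $\gamma=1/2$, which the
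usual condition $\sum w_n^2<\infty$ excludes. We know of no earlier
improvement of the exponent $1/6$ for the nonparametric recursion, and of no
earlier matching lower bound.

Our approach comes from the work of Gupta and Mukherjee \cite{GM} on computing
the nonparametric maximum likelihood estimator by the Fisher--Rao flow
$\partial_t\mu_t=(\Psi_{\mu_t}-1)\mu_t$. The update \eqref{eq:PR} is a
stochastic Euler step for this flow, with the population score
$\Psi_\mu(\theta)=\int k(x,\theta)f(x)/f_\mu(x)\,dx$. Their central
observation is that $\log(d\mu_t/d\mu_0)$ is an accumulated score, and hence,
up to a constant, a sum of Gaussian kernels. We use this observation in two
ways.

For the upper bounds we integrate it against a mollified competitor, as in
\cite{GM} and earlier in \cite{Chizat}. Relative entropy is also the Lyapunov
function of \cite{GT,TMG,MT}. To dispense with \eqref{eq:old}, we adapt
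another device of \cite{GM} and regularize the logarithm in the likelihood
below a threshold. Our threshold is the step size times the envelope of the
kernel. That the update \eqref{eq:PR} tolerates unbounded likelihood ratios
was shown, for regret against finitely many experts, by Orseau, Lattimore and
Legg \cite{OLL}. The likelihood is monotone along the flow but not along PR,
so we let the competitor drift towards the iterates. This technique comes
from last-iterate analyses of gradient methods \cite{SZ,ZG,LZ}.

For the lower bound we use that the accumulated score continues analytically
to $\CC^d$. A rate faster than $n^{\gamma-1}$ by a power of $n$ would force a
subsequence of the densities $d\mu_n/d\mu_0$ to converge on all of $\CC^d$.
The limit would be the true mixing density, which is deterministic. But the
first observation creates complex zeros at random positions, and
multiplicative updates never remove them.

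\subsection{Organization of the Paper}

Section~\ref{sec:main} contains all the statements.
\begin{enumerate}
\item Section~\ref{sec:avg} gives a stochastic comparator inequality and
characterizes consistency of the averaged recursion. The proofs are in
Section~\ref{sec:avg-proofs}.
\item Section~\ref{sec:last} gives a finite-sample bound for $f_n$ itself,
followed by consistency and rates. The proofs are in
Section~\ref{sec:last-proofs}.
\item Section~\ref{sec:sharp} gives the matching lower bounds. The proofs are
in Section~\ref{sec:sharp-proofs}.
\end{enumerate}

\section{Main results}\label{sec:main}

Throughout, the weights are deterministic, $w_n\to0$ and $\sum w_n=\infty$.
We assume that $f_0>0$ almost everywhere on $\{f>0\}$, so that \eqref{eq:PR}
is well defined almost surely. We write
\[
h_n:=\frac{w_n}{1-w_n},\qquad h_*:=\sup_nh_n<\infty .
\]
The notation $w_n\asymp n^{-\gamma}$ means that $n^\gamma w_n$ is bounded
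above and below by positive constants.

\subsection{Results for the Averaged Recursion}\label{sec:avg}

In this subsection $\Theta$ is any measurable space and $k$ is any kernel.
For $\pi\in\PP(\Theta)$ and $h>0$, define on $\{f>0\}$
\[
g_{\pi,h}(x):=\int\frac{k(x,\theta)f(x)}{f(x)+4hk(x,\theta)}\,\pi(d\theta),
\qquad
\eps_\pi(h):=\int_{\{f>0\}}(f-g_{\pi,h})_+ .
\]

\begin{proposition}[Stochastic comparator inequality]\label{prop:comp}
Let $\KL(\pi\|\mu_0)<\infty$ and $u>0$. With probability at least $1-e^{-u}$,
for all $n$ simultaneously,
\[
\KL(\pi\|\mu_n)+\frac12\sum_{j=1}^nh_jH_{j-1}^2
\le\KL(\pi\|\mu_0)+5\sum_{j=1}^nh_j\eps_\pi(h_j)+144h_*u .
\]
\end{proposition}

\begin{theorem}[Characterization of consistency]\label{thm:avg}
Let $\bar f_n:=\sum_{j\le n}w_jf_{j-1}/\sum_{j\le n}w_j$. Then
$\|\bar f_n-f\|_1\to0$ almost surely if and only if $f$ lies in the
$L^1$-closure of $\{f_\pi:\pi\ll\mu_0\}$.
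\end{theorem}

\subsection{Consistency and Rates for the Last Iterate}\label{sec:last}

We now assume that there is a finite measurable envelope $\bar k$ with
$k(x,\theta)\le\bar k(x)$ for all $\theta$ and $f\le\bar k$. Set
\[
\eta(h):=\int\min\{f,h\bar k\},\qquad
\delta(\pi):=\int f\log_+\frac f{f_\pi}.
\]
Here $\eta(h)\to0$ as $h\to0$, at a speed governed by the tails of $f$.

\begin{theorem}[Finite-sample guarantee]\label{thm:finite}
Let $0\le m<n$, $T:=\sum_{m<j\le n}h_j$ and $h:=\max_{m<j\le n}h_j$, and
suppose that $h\le e^{-2}$. Choose $(c,A)$ in either of the following ways:
\[
\text{\rm(a)}\ \ 0<c\le\tfrac12,\ \ A=e^{1+1/c}\eta(h);\qquad
\text{\rm(b)}\ \ c=0,\ \ A=h\sup_{\mu\in\PP(\Theta)}\int\frac{f\bar k}{f_\mu}.
\]
Let $\KL(\pi\|\mu_0)<\infty$ and $u>0$. With probability at least $1-e^{-u}$,
\begin{equation}\label{eq:finite}
H_n^2\le38(1+T)^{16c}\Bigl[\frac{\KL(\pi\|\mu_m)}{1+T}+\delta(\pi)+\eta(h)
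+8A\log(1+T)+2uh\log\frac1h\Bigr].
\end{equation}
\end{theorem}

The random term $\KL(\pi\|\mu_m)$ is controlled by
Proposition~\ref{prop:comp}. The two results together give an analogue for PR
of Schwartz's theorem on posterior consistency \cite{Schwartz}.

\begin{theorem}[Consistency without compactness]\label{thm:cons}
Let $w_n\asymp n^{-\gamma}$ with $0<\gamma\le1$. Suppose that
$\eta(h)=O(h^\alpha)$ for some $\alpha>0$, and that
\[
\inf\{\KL(f\|f_\pi):\KL(\pi\|\mu_0)<\infty\}=0 .
\]
Then $H_n\to0$ almost surely.
\end{theorem}

No topology on $\Theta$, identifiability, or square summability of the
weights is required. We give two applications. Let $\phi$ denote the standard
Gaussian density on $\R^d$.

\begin{corollary}[Gaussian location mixtures]\label{cor:gauss}
Let $k(x,\theta)=\phi(x-\theta)$, $f=f_G$ and $w_n\asymp n^{-\gamma}$. The
following statements hold almost surely.
\begin{enumerate}
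\item[(i)] Let $0<\gamma\le1$. If $G$ has a finite second moment and
$\operatorname{supp}G\subset\operatorname{supp}\mu_0$, then $H_n\to0$ and
$\mu_n\Rightarrow G$.
\item[(ii)] Let $0<\gamma<1$. If $G$ has a finite moment of order $p\ge2$, and
$\mu_0$ has a density at least $e^{-C_0(1+|\theta|^2)}$ on $\R^d$ for some
$C_0$, then for some constant $C$,
\[
H_n^2=O\Bigl(e^{C\sqrt{\log n}}\bigl(n^{\gamma-1}+n^{-\gamma p/(p+d)}\bigr)\Bigr).
\]
\item[(iii)] Let $0<\gamma<1$. If $\Theta\subset\R^d$ is compact and convex
with nonempty interior, $G\in\PP(\Theta)$, and $\mu_0\in\PP(\Theta)$ has a
density bounded away from zero, then \eqref{eq:intro-rate} holds.
\end{enumerate}
\end{corollary}

In particular, if $G$ has moments of all orders and $\mu_0$ is a
nondegenerate normal distribution, then $\gamma=1/2$ gives
$H_n\le n^{-1/4+o(1)}$.

\begin{corollary}[Monotone densities]\label{cor:mono}
Let $k(x,\theta)=\theta^{-1}\mathbf 1_{\{0<x<\theta\}}$, let $\mu_0$ have full
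support in $\Theta=(0,\infty)$, and let $w_n\asymp n^{-\gamma}$ with
$0<\gamma\le1$. Then $H_n\to0$ almost surely for every bounded nonincreasing
density $f$ on $(0,\infty)$ with bounded support.
\end{corollary}

\begin{remark}
The rates in Corollary~\ref{cor:gauss} are proved with deterministic constants
and failure probability $2n^{-2}$, so they also bound $\E H_n^2$. By convexity
of $H^2$, the same bounds in expectation hold when $f_n$ is averaged over
random reorderings of the data, as is common in practice.
\end{remark}

\subsection{Sharpness of the Rate}\label{sec:sharp}

\begin{theorem}[Exact exponent]\label{thm:sharp}
In the setting of Corollary~\ref{cor:gauss}(iii), the following statements
hold almost surely.
\begin{enumerate}
\item[(i)] If $G$ is not a point mass, then $\limsup_n n^\gamma H_n^2>0$.
\item[(ii)] If $\gamma>1/2$, then
$\limsup_n n^{1-\gamma+\eps}H_n^2=\infty$ for every $\eps>0$.
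\end{enumerate}
Consequently, unless $G$ is a point mass and $\gamma\le1/2$,
\[
\limsup_{n\to\infty}\frac{\log H_n}{\log n}=-\frac{\min\{\gamma,1-\gamma\}}2
\quad\text{almost surely.}
\]
\end{theorem}

Part (ii) holds for every $G$, however smooth, and even when $G=\mu_0$. The
exponent of Martin and Tokdar is thus sharp at each individual mixing
distribution, and it remains the correct exponent for all $\gamma>1/2$.

\begin{remark}[Scope]
Theorem~\ref{thm:sharp} identifies the exponent but not the subpolynomial
factors. We make no lower bound claim for other kernels or for averaged
estimators. Kernels without a finite envelope, such as Gaussian
location--scale kernels with arbitrarily small scales, are covered by
Theorem~\ref{thm:avg} but not by Theorem~\ref{thm:cons}.
\end{remark}

\section*{AI Statement}
This paper was produced by an AI system and has not been checked by a human
reader. The account of earlier work on predictive recursion and on
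last-iterate bounds is from memory. No proof depends on that account.

\section{Proofs of Results in Section \ref{sec:avg}}\label{sec:avg-proofs}

We write $\E_j$ for conditional expectation given $X_1,\ldots,X_j$. Integrals
with a factor $f$ are taken over $\{f>0\}$.

\subsection{One step of the recursion}

\begin{lemma}\label{lem:step}
If $\KL(\pi\|\mu_{j-1})<\infty$, then
\[
\KL(\pi\|\mu_j)\le\KL(\pi\|\mu_{j-1})
-h_j\Bigl(\int\frac{k(X_j,\theta)}{f_{j-1}(X_j)+h_jk(X_j,\theta)}
\,\pi(d\theta)-1\Bigr).
\]
\end{lemma}

\begin{proof}
Put $r=k(X_j,\theta)/f_{j-1}(X_j)$. Since $t/(1+t)\le\log(1+t)\le t$,
\[
\log\frac{d\mu_j}{d\mu_{j-1}}=\log(1+h_jr)-\log(1+h_j)
\ge\frac{h_jr}{1+h_jr}-h_j .
\]
Subtract this from $\log(d\pi/d\mu_{j-1})$ and integrate against $\pi$.
\end{proof}

\subsection{Proofs of Proposition \ref{prop:comp} and Theorem \ref{thm:avg}}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:comp}}]
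Fix $j$ and write $g=g_{\pi,h_j}$, $\eps=\eps_\pi(h_j)$, $f'=f_{j-1}$ and
$q=\max\{f',f/4\}$. On $\{f>0\}$ we have $f'+h_jk\le q(1+4h_jk/f)$. The
integral in Lemma~\ref{lem:step} is therefore at least
\[
Y_j:=\frac{\min\{f,g\}}q(X_j)=\Bigl(\frac fq-\frac{(f-g)_+}q\Bigr)(X_j)\ge0 .
\]
We claim that, pointwise,
\[
\frac{f^2}q-2f+f'\ge(\sqrt f-\sqrt{f'})^2,\qquad
f\Bigl(\frac fq-1\Bigr)^2\le36(\sqrt f-\sqrt{f'})^2 .
\]
Both are clear if $f=0$. If $f'\ge f/4>0$, the left sides equal
$(\sqrt f-\sqrt{f'})^2$ multiplied by $(1+\sqrt{f/f'})^2\ge1$ and by
$(f/f')(1+\sqrt{f/f'})^2\le36$, respectively. If $f'<f/4$, they equal $2f+f'$
and $9f$, while $f/4\le(\sqrt f-\sqrt{f'})^2\le f$. This proves the claim.

Integrating, and using $f/q\le4$ and $(f-g)_+\le f$, we obtain
\[
\E_{j-1}(Y_j-1)\ge H_{j-1}^2-4\eps,\qquad
\E_{j-1}(Y_j-1)^2\le72H_{j-1}^2+32\eps .
\]
Let $\lambda=1/(144h_*)$. Since $e^y\le1+y+y^2$ for $y\le1$,
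\[
\E_{j-1}e^{-\lambda h_j(Y_j-1)}
\le\exp\bigl\{-\lambda h_j(\tfrac12H_{j-1}^2-5\eps)\bigr\}.
\]
Hence
$\exp\{\lambda\sum_{j\le n}h_j[\tfrac12H_{j-1}^2-5\eps_\pi(h_j)-(Y_j-1)]\}$
is a nonnegative supermartingale starting at one. By Ville's maximal
inequality it stays below $e^u$ with probability at least $1-e^{-u}$. Finally,
Lemma~\ref{lem:step} gives
$\sum_{j\le n}h_j(Y_j-1)\le\KL(\pi\|\mu_0)-\KL(\pi\|\mu_n)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:avg}}]
The condition is necessary because $\mu_j\ll\mu_0$ for every $j$.

For sufficiency, fix $\pi$ with $\KL(\pi\|\mu_0)<\infty$. As $h\downarrow0$ we
have $g_{\pi,h}\uparrow f_\pi$ on $\{f>0\}$, so
$\eps_\pi(h)\to\int(f-f_\pi)_+$. Almost surely, the inequality of
Proposition~\ref{prop:comp} holds for some finite $u$. Since $h_j/w_j\to1$ and
$\sum w_j=\infty$, convexity of $H^2$ gives
\[
\limsup_nH^2(f,\bar f_n)
\le\limsup_n\frac{\sum_{j\le n}w_jH_{j-1}^2}{\sum_{j\le n}w_j}
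\le10\|f-f_\pi\|_1\quad\text{almost surely.}
\]
Every $\pi\ll\mu_0$ is a total variation limit of probability measures with
bounded $\mu_0$-densities. The right side can thus be sent to zero along a
sequence of admissible $\pi$.
\end{proof}

\section{Proofs of Results in Section \ref{sec:last}}\label{sec:last-proofs}

\subsection{The regularized likelihood}

Fix $h,c,A$ as in Theorem~\ref{thm:finite} and set $b=h\bar k$. Let
$\beta=b/(f+b)$ on $\{f>0\}$ and $\beta=1$ elsewhere, so that
$\int\beta f\le\eta(h)$. Define
\[
\ell(\mu):=\int\beta f+\int f\log\frac{f+b}{f_\mu+b}.
\]
This functional is convex. It is finite because $f$ and $f_\mu$ are at most
$b/h$.

\begin{lemma}\label{lem:loss}
For every $\mu\in\PP(\Theta)$,
\[
0\le\ell(\mu)\le\delta(\mu)+\eta(h),\qquad
H^2(f,f_\mu)\le18\ell(\mu)+\eta(h),\qquad
\int\frac{fb}{f_\mu+b}\le A+c\,\ell(\mu).
\]
\end{lemma}

\begin{proof}
Let $t=(f_\mu+b)/(f+b)$ and $\psi(t)=t-1-\log t\ge(\sqrt t-1)^2$. Since
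$f(t-1)=(1-\beta)(f_\mu-f)$ and $\int(f_\mu-f)=0$,
\begin{equation}\label{eq:ell}
\ell(\mu)=\int f\psi(t)+\int\beta f_\mu\ge0 .
\end{equation}
The upper bound on $\ell$ follows from $-\log t\le\log_+(f/f_\mu)$.

On the set where $f\ge b>0$ we have
$\sqrt{f_\mu+b}+\sqrt{f+b}\le3(\sqrt{f_\mu}+\sqrt f)$, and therefore
\[
f\psi(t)\ge\tfrac12\bigl(\sqrt{f_\mu+b}-\sqrt{f+b}\bigr)^2
\ge\tfrac1{18}\bigl(\sqrt{f_\mu}-\sqrt f\bigr)^2 .
\]
Elsewhere $\beta\ge1/2$ and
$(\sqrt{f_\mu}-\sqrt f)^2\le f+f_\mu\le\min\{f,b\}+2\beta f_\mu$. Together with
\eqref{eq:ell}, this proves the Hellinger bound.

The last inequality is immediate in case (b). In case (a), put $M=e^{1+1/c}$.
The integrand equals $\beta f/t$, which is at most $M\beta f$ where
$t\ge1/M$. Where $t<1/M$ we have $\psi(t)\ge\log M-1=1/c$, so the integrand is
at most $f\le cf\psi(t)$. Now apply \eqref{eq:ell}.
\end{proof}

\begin{lemma}\label{lem:mgf}
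Let $\mu,\pi\in\PP(\Theta)$, $X\sim f$ and $U=f_\pi(X)/(f_\mu(X)+b(X))$. For
$0<\lambda\le\lambda_0:=1/(2\log(1/h))$,
\[
\log\E e^{-\lambda(U-1)}
\le\lambda\bigl\{\ell(\pi)-\ell(\mu)+4A+4c\,\ell(\pi)\bigr\}.
\]
\end{lemma}

\begin{proof}
Put $R=(f_\pi+b)/(f_\mu+b)$ and $V=b/(f_\pi+b)$, evaluated at $X$. Then
$U=R(1-V)\le1/h$ and $RV\le1$. Also $\lambda\le1/4$. We claim that
\begin{equation}\label{eq:scalar}
e^{-\lambda(U-1)}\le1-\lambda\log R+4\lambda V .
\end{equation}
If $V\ge1/2$, then $R\le2$, and the right side is at least
$1+(2-\log2)\lambda\ge e^\lambda$. This suffices because $U\ge0$.

If $V<1/2$, then $y:=\log U\ge\log R-2V$ and $\lambda y\le1/2$. It is enough to
show that $e^{-\lambda(U-1)}\le1-\lambda y$, that is,
\[
F(y):=\lambda(e^y-1)+\log(1-\lambda y)\ge0 .
\]
For $y\ge0$ we have $F(y)\ge\lambda y^2/2-\lambda^2y^2\ge0$. For $y\le0$ we have
$F'(y)=\lambda\{e^y-(1-\lambda y)^{-1}\}\le0$, because $e^{-y}\ge1-\lambda y$,
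and so $F(y)\ge F(0)=0$. This proves \eqref{eq:scalar}.

Now take expectations and use $\log z\le z-1$. We have
$\E\log R=\ell(\mu)-\ell(\pi)$, and $\E V\le A+c\,\ell(\pi)$ by
Lemma~\ref{lem:loss}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:finite}}

\begin{proof}
We may assume $A<\infty$. Define
\[
a_j:=\Bigl(1+\sum_{j<i\le n}h_i\Bigr)^{-1}\quad(m\le j\le n),\qquad
s_j:=a_jh_j=\frac{a_j}{a_{j-1}}-1\quad(m<j\le n).
\]
Then $a_m=1/(1+T)$, $a_n=1$ and $s_j\le h$. Moreover
$\sum_js_j\le2\sum_j\log(1+s_j)=2\log(1+T)$.

We introduce a moving competitor and a potential:
\[
\pi_m:=\pi,\qquad\pi_j:=\frac{\pi_{j-1}+s_j\mu_{j-1}}{1+s_j},\qquad
\Phi_j:=a_j\KL(\pi_j\|\mu_j)+\ell(\pi_j).
\]
Note that $\pi_j$ depends only on $X_1,\ldots,X_{j-1}$. Convexity of relative
entropy and of $\ell$ gives
\[
a_j\KL(\pi_j\|\mu_{j-1})\le a_{j-1}\KL(\pi_{j-1}\|\mu_{j-1}),\qquad
\ell(\pi_j)-\ell(\pi_{j-1})\le s_j\{\ell(\mu_{j-1})-\ell(\pi_j)\}.
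\]
We apply Lemma~\ref{lem:step} to $\pi_j$ and use $h_jk\le b$. By induction all
the entropies are finite, and
\[
\Phi_j-\Phi_{j-1}\le s_j\bigl\{\ell(\mu_{j-1})-\ell(\pi_j)-(U_j-1)\bigr\},
\qquad U_j:=\frac{f_{\pi_j}(X_j)}{f_{j-1}(X_j)+b(X_j)} .
\]

Let $\Lambda_m=\lambda_0/h$ and $\Lambda_j=(1-4cs_j)\Lambda_{j-1}$. Since
$4cs_j\le1/2$, these numbers are positive and
\[
\Lambda_m/\Lambda_n\le\exp\Bigl(8c\sum_js_j\Bigr)\le(1+T)^{16c}.
\]
We have $\Lambda_{j-1}s_j\le\lambda_0$ and $\ell(\pi_j)\le\Phi_j$.
Lemma~\ref{lem:mgf}, applied conditionally with $\lambda=\Lambda_{j-1}s_j$,
yields
\[
\E_{j-1}e^{\Lambda_j\Phi_j}
\le\E_{j-1}e^{\Lambda_{j-1}\{\Phi_j-4cs_j\ell(\pi_j)\}}
\le e^{\Lambda_{j-1}\Phi_{j-1}+4\Lambda_ms_jA}.
\]
Iterating gives
$\E_me^{\Lambda_n\Phi_n}\le\exp\{\Lambda_m(\Phi_m+8A\log(1+T))\}$. By the
conditional Markov inequality, with probability at least $1-e^{-u}$,
\[
\Phi_n\le(1+T)^{16c}\bigl\{\Phi_m+8A\log(1+T)+2uh\log(1/h)\bigr\}.
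\]
By Lemma~\ref{lem:loss},
$\Phi_m\le\KL(\pi\|\mu_m)/(1+T)+\delta(\pi)+\eta(h)$.

Finally, $H^2(f_{\pi_n},f_n)\le\KL(f_{\pi_n}\|f_n)\le\KL(\pi_n\|\mu_n)$ by data
processing. Since $a_n=1$, Lemma~\ref{lem:loss} gives
\[
H_n^2\le2H^2(f,f_{\pi_n})+2H^2(f_{\pi_n},f_n)\le36\Phi_n+2\eta(h),
\]
and \eqref{eq:finite} follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cons} and its consequences}

We first record that
\begin{equation}\label{eq:compare}
\eps_\pi(h)\le\delta(\pi)+4\eta(h),\qquad
\delta(\pi)\le\KL(f\|f_\pi)+\sqrt{\KL(f\|f_\pi)/2}.
\end{equation}
Indeed, $g_{\pi,h}\ge f_\pi f/(f+4h\bar k)$ implies
$(f-g_{\pi,h})_+\le(f-f_\pi)_++\min\{f,4h\bar k\}$, and
$(f-f_\pi)_+\le f\log_+(f/f_\pi)$. For the second bound, use
$f\log_+(f_\pi/f)\le(f_\pi-f)_+$ and Pinsker's inequality.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:cons}}]
Take $m=\lfloor n/2\rfloor$ if $\gamma<1$, and $m=\lfloor\sqrt n\rfloor$ if
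$\gamma=1$. In both cases, for large $n$,
\[
T\to\infty,\qquad T\le Cn,\qquad\sum_{j\le m}h_j\le CT,\qquad
h\le Cn^{-\gamma/2}.
\]
Apply Theorem~\ref{thm:finite}(a) with $c=4/(\alpha\gamma\log n)$ and
$u=2\log n$. Then $(1+T)^{16c}$ is bounded and $A=O(n^{-\alpha\gamma/4})$. The
last three terms in \eqref{eq:finite} therefore tend to zero.

Fix $\pi$ with $\KL(\pi\|\mu_0)<\infty$. By Borel--Cantelli, almost surely
\eqref{eq:finite} holds for all large $n$. Proposition~\ref{prop:comp} and
\eqref{eq:compare} give $\limsup\KL(\pi\|\mu_m)/(1+T)\le C\delta(\pi)$ almost
surely. Thus $\limsup H_n^2\le C'\delta(\pi)$ almost surely, with $C'$
independent of $\pi$. By hypothesis and \eqref{eq:compare}, we can let
$\delta(\pi)\to0$ along a sequence.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:gauss}}]
For any coupling $(\vartheta,\vartheta')$ of $G$ and $\pi$, joint convexity of
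relative entropy gives
\begin{equation}\label{eq:coupling}
\KL(f_G\|f_\pi)\le\tfrac12\E|\vartheta-\vartheta'|^2 .
\end{equation}
In (i) and (ii) we take $\bar k=\phi(0)$. If $G$ has a finite $p$-th moment,
splitting the integral at $|x|=r$ gives
$\eta(h)\le C\inf_r(hr^d+r^{-p})\le Ch^\alpha$, where $\alpha=p/(p+d)$.

(i) Approximate $G$ in quadratic Wasserstein distance by a measure with
finitely many atoms, all in $\operatorname{supp}G$. Replace each atom by
$\mu_0$ conditioned on a small ball around it. The resulting $\pi$ has a
bounded $\mu_0$-density, and the right side of \eqref{eq:coupling} can be made
arbitrarily small. Theorem~\ref{thm:cons} gives $H_n\to0$. The Fourier
transform of $\phi$ has no zeros, so the characteristic functions of $\mu_n$
converge pointwise to that of $G$.

(ii) Let $\pi$ be the law of $\vartheta+W/n$, where $\vartheta\sim G$ and $W$
is independent and uniform on the unit ball. Its density is at most $Cn^d$ and
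its second moment is bounded. By \eqref{eq:compare} and \eqref{eq:coupling},
\begin{equation}\label{eq:mollify}
\KL(\pi\|\mu_0)\le d\log n+C,\qquad\delta(\pi)\le C/n .
\end{equation}
Take $m=\lfloor n/2\rfloor$ and $u=2\log n$, so that $T\asymp n^{1-\gamma}$ and
$h\asymp n^{-\gamma}$. By Proposition~\ref{prop:comp}, with probability at
least $1-n^{-2}$,
\begin{equation}\label{eq:half}
\frac{\KL(\pi\|\mu_m)}{1+T}
\le Cn^{\gamma-1}\Bigl(\log n+\sum_{j\le n}j^{-\gamma(1+\alpha)}\Bigr)
\le C\bigl(n^{\gamma-1}\log n+n^{-\gamma\alpha}\bigr).
\end{equation}
Apply Theorem~\ref{thm:finite}(a) with $c=(\log n)^{-1/2}$. Both $e^{1/c}$ and
$(1+T)^{16c}$ are at most $e^{C\sqrt{\log n}}$, and Borel--Cantelli gives the
claim.

(iii) Take $\bar k(x)=\sup_{\theta\in\Theta}\phi(x-\theta)$. Since $\Theta$ is
bounded,
\begin{equation}\label{eq:sandwich}
e^{-C(1+|x|)}\phi(x)\le f_\mu(x)\le\bar k(x)\le e^{C(1+|x|)}\phi(x)
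\qquad\text{for all }\mu\in\PP(\Theta).
\end{equation}
Hence $\eta(h)\le Ch$, and $A\le Ch$ in case (b). Let $\pi$ be the law of
$(1-1/n)\vartheta+W/n$, with $W$ now uniform on $\Theta$. It is supported in
$\Theta$ and has density at most $Cn^d$. So \eqref{eq:mollify} holds, and
\eqref{eq:half} holds with $\alpha=1$. Theorem~\ref{thm:finite}(b) and
Borel--Cantelli give \eqref{eq:intro-rate}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:mono}}]
Take $\bar k(x)=1/x$, which also dominates $f$. Then
$\eta(h)\le\sqrt h\int\sqrt{f(x)/x}\,dx=O(\sqrt h)$.

Given $\eps>0$, choose a finite sum $g=\sum_ic_i\mathbf 1_{(0,\theta_i)}\ge f$
with $c_i>0$ and $\int g\le1+\eps$. The density $g/\int g$ is a mixture with
atoms $\theta_i$. Replace each atom by $\mu_0$ conditioned on
$(\theta_i,(1+\eps)\theta_i)$. The resulting $\pi$ has a bounded
$\mu_0$-density and satisfies $f_\pi\ge f/(1+\eps)^2$. Thus
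$\KL(f\|f_\pi)\le2\eps$, and Theorem~\ref{thm:cons} applies.
\end{proof}

\section{Proofs of Results in Section \ref{sec:sharp}}\label{sec:sharp-proofs}

We work in the setting of Corollary~\ref{cor:gauss}(iii). By part (i) of that
corollary, $\mu_n\Rightarrow G$ almost surely. In this section $N$ ranges over
powers of two, and $\sum_j$ denotes a sum over $N<j\le2N$. Let $B_\rho$ be the
closed ball of radius $\rho$ about the origin in $\CC^d$.

\subsection{Auxiliary Lemmas}

For $\zeta\in\CC^d$ set
$\phi(x-\zeta)=(2\pi)^{-d/2}\exp\{-\frac12\sum_i(x_i-\zeta_i)^2\}$ and
\[
r_j(\zeta):=\frac{\phi(X_j-\zeta)}{f_{j-1}(X_j)},\qquad
p_n:=\prod_{j=1}^n\{1+w_j(r_j-1)\}.
\]
Each $p_n$ is entire and equals $d\mu_n/d\mu_0>0$ on $\Theta$. Also,
$\E_{j-1}r_j=\Psi_{\mu_{j-1}}$ on $\R^d$. The next lemma is the stochastic
counterpart of the representation in \cite[Proposition~2.9]{GM}.

\begin{lemma}[Representation of the log-density]\label{lem:rep}
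Let $1/2<\gamma<1$ and $\Delta_N:=\sum_j\log\{1+w_j(r_j-1)\}$, with the
principal logarithm. Almost surely, for every $\rho$ and all sufficiently large
$N$, the function $\Delta_N$ is holomorphic near $B_\rho$, and
\[
p_{2N}=p_Ne^{\Delta_N},\qquad|\Delta_N|\le N\qquad\text{on }B_\rho .
\]
Moreover, almost surely,
\[
\sup_\Theta\Bigl|\Delta_N-\sum_jw_j(\Psi_{\mu_{j-1}}-1)\Bigr|
=O\bigl(N^{-(2\gamma-1)/4}\bigr).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:sandwich}, $|r_j|\le e^{C_\rho(1+|X_j|)}$ on $B_\rho$. By Cauchy's
estimates, the same holds for derivatives of order at most $d$. Since $f$ has
Gaussian tails, $\max_{j\le2N}|X_j|=O(\sqrt{\log N})$ almost surely. Hence
$w_j|r_j-1|\le N^{-\gamma+o(1)}$ on $B_\rho$, uniformly for $N<j\le2N$. This
proves the first assertions.

A Taylor expansion of the logarithm now gives, uniformly on $\Theta$,
\[
\Delta_N=\sum_jw_j(\Psi_{\mu_{j-1}}-1)+M_N+O(N^{1-2\gamma+o(1)}),\qquad
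M_N:=\sum_jw_j(r_j-\E_{j-1}r_j).
\]
The summands of $M_N$ are martingale differences in the Sobolev space
$W^{d,2}(D)$, where $D\subset\R^d$ is an open ball containing $\Theta$. By
Sobolev embedding and orthogonality,
\[
\E\sup_\Theta|M_N|^2\le C\sum_jw_j^2\,\E\|r_j\|_{W^{d,2}(D)}^2\le CN^{1-2\gamma}.
\]
So $\sup_\Theta|M_N|>N^{-(2\gamma-1)/4}$ has probability at most
$CN^{-(2\gamma-1)/2}$. This is summable over powers of two.
\end{proof}

\begin{lemma}[Propagation of smallness]\label{lem:remez}
Let $E\subset\R^d$ be bounded with positive Lebesgue measure, and let
$0<\kappa\le1$. Suppose that, for every $\rho$ and all sufficiently large $N$,
the function $\Delta_N$ is holomorphic near $B_\rho$, real on
$B_\rho\cap\R^d$, and bounded by $N$ on $B_\rho$. If
$\sup_E|\Delta_N|=O(N^{-\kappa})$, then
$\sup_{B_\rho}|\Delta_N|=O(N^{-\kappa/2})$ for every $\rho$.
\end{lemma}

\begin{proof}
We may assume $E\subset B_\rho$. Let $Q\supset E$ be a real cube. The
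multivariate Remez inequality \cite{BG} states that
\[
\sup_Q|P|\le(4d|Q|/|E|)^l\sup_E|P|
\]
for real polynomials $P$ of degree at most $l$. Bernstein's bound on the growth
of a polynomial off an interval, applied in each variable, then gives a
constant $K>1$ such that $\sup_{B_\rho}|P|\le K^l\sup_E|P|$.

Put $t=\kappa/(2\log K)$, $l=\lceil t\log N\rceil$ and $L=\max\{2,e^{2/t}\}$.
Let $P$ be the Taylor polynomial of $\Delta_N$ at the origin of degree $l$. For
large $N$ we have $|\Delta_N|\le N$ on $B_{L\rho}$. Cauchy's estimates on
complex lines through the origin give
\[
\sup_{B_\rho}|\Delta_N-P|\le N\sum_{i>l}L^{-i}\le NL^{-l}\le N^{-1}.
\]
Therefore
$\sup_{B_\rho}|\Delta_N|\le K^l(CN^{-\kappa}+N^{-1})+N^{-1}=O(N^{-\kappa/2})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

\begin{proof}[\textbf{Proof of part (i)}]
Choose a unit vector $v$ such that $v\cdot\theta$ is not constant under $G$.
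Define
\[
Z_n:=\int v\cdot\theta\,d(\mu_n-G)=\int v\cdot x\,(f_n-f)\,dx,\qquad
t_\mu(x):=\int v\cdot\theta\Bigl(\frac{\phi(x-\theta)}{f_\mu(x)}-1\Bigr)\mu(d\theta).
\]
By Cauchy--Schwarz, $|Z_n|\le CH_n$. By \eqref{eq:PR}, $Z_j-Z_{j-1}=w_j\xi_j$,
where $\xi_j=t_{\mu_{j-1}}(X_j)$. We have $|t_\mu|\le\operatorname{diam}\Theta$
and $\int t_\mu f_\mu=0$, so $|\E_{j-1}\xi_j|\le CH_{j-1}$.

Since $\mu_j\Rightarrow G$, we have $t_{\mu_j}\to t_G$ pointwise, and
\[
\E_{j-1}\xi_j^2\to\sigma^2:=\int t_G^2f\quad\text{almost surely.}
\]
The derivative of $t_G$ in the direction $v$ is the posterior variance of
$v\cdot\theta$, which is positive. Hence $\sigma^2>0$.

Now put
\[
D_j:=2w_jZ_{j-1}\mathbf 1_{\{Z_{j-1}^2\le w_j\}}\xi_j+w_j^2\xi_j^2,\qquad
S_N:=\sum_j(D_j-\E_{j-1}D_j).
\]
As $|D_j|\le Cw_j^{3/2}$, we have $\E(S_N/N^{1-2\gamma})^2\le CN^{\gamma-1}$.
This is summable, so $S_N=o(N^{1-2\gamma})$ almost surely.

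Consider an outcome for which these almost sure statements hold and
$H_n^2=o(n^{-\gamma})$. For large $j$ the indicator equals one, so
$D_j=Z_j^2-Z_{j-1}^2$. Furthermore,
\[
\E_{j-1}D_j\ge\tfrac12\sigma^2w_j^2-Cw_jH_{j-1}^2\ge\tfrac14\sigma^2w_j^2 .
\]
Summing over the block gives $Z_{2N}^2\ge c'N^{1-2\gamma}$ for some $c'>0$ and
all large $N$. Since $1-2\gamma>-\gamma$, this contradicts
$Z_{2N}^2\le CH_{2N}^2=o(N^{-\gamma})$.
\end{proof}

\begin{proof}[\textbf{Proof of part (ii)}]
It suffices to treat a fixed $\eps>0$. Let $\Omega_0$ be the event on which
$H_n^2=O(n^{\gamma-1-\eps})$, $\mu_n\Rightarrow G$, and the conclusions of
Lemma~\ref{lem:rep} hold. We must show that $\Omega_0$ has probability zero.
In the first three steps we fix an outcome in $\Omega_0$, and constants may
depend on it.

\emph{Step 1: the mixing densities converge at a polynomial rate.}
For $N<j\le2N$, Fubini's theorem gives
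\[
\int(\Psi_{\mu_{j-1}}-1)\,d(\mu_{2N}-\mu_N)
=\int\frac{(f_{2N}-f_N)(f-f_{j-1})}{f_{j-1}}\,dx .
\]
By \eqref{eq:sandwich}, the region $|x|>3\sqrt{\log N}$ contributes
$O(N^{-2})$. On its complement, the four densities are within a factor
$N^{o(1)}$ of each other. By Cauchy--Schwarz, that part contributes at most
\[
N^{o(1)}H(f_{2N},f_N)H_{j-1}\le N^{\gamma-1-\eps+o(1)}.
\]
Multiply by $w_j$, sum over the block, and apply Lemma~\ref{lem:rep}. Since
$(a-b)\log(a/b)\ge(\sqrt a-\sqrt b)^2$, there is $\kappa\in(0,1]$ such that
\begin{equation}\label{eq:cauchy}
\int(\sqrt{p_{2N}}-\sqrt{p_N})^2\,d\mu_0
\le\int\Delta_N\,d(\mu_{2N}-\mu_N)=O(N^{-4\kappa}).
\end{equation}

\emph{Step 2: $\Delta_N$ is small on a set of positive measure.}
By \eqref{eq:cauchy}, the function
\[
J:=\sum_NN^{2\kappa}(\sqrt{p_{2N}}-\sqrt{p_N})^2
\]
is $\mu_0$-integrable. Hence $\sqrt{p_N}$ converges, in $L^2(\mu_0)$ and almost
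everywhere, to the square root of a probability density $p$. Since
$\mu_N\Rightarrow G$, we have $G=p\mu_0$.

At almost every point where $p>0$, we have $J<\infty$ and $\inf_Np_N>0$. There
is therefore a set $E\subset\Theta$ of positive $\mu_0$-measure, and so of
positive Lebesgue measure, on which $J$ is bounded and $\inf_Np_N$ is bounded
away from zero. On this set $\Delta_N=\log(p_{2N}/p_N)=O(N^{-\kappa})$
uniformly.

\emph{Step 3: convergence on $\CC^d$.}
By Lemmas~\ref{lem:rep} and~\ref{lem:remez},
$\sup_{B_\rho}|\Delta_N|=O(N^{-\kappa/2})$ for every $\rho$. These bounds are
summable, and $p_{2N}=p_Ne^{\Delta_N}$. Thus $p_N$ converges locally uniformly
on $\CC^d$ to an entire function $p_\star$, which is a version of $dG/d\mu_0$
on $\Theta$. Every $p_N$ has $p_1$ as a factor, so
\begin{equation}\label{eq:zeros}
p_1(\zeta)=0\quad\Longrightarrow\quad p_\star(\zeta)=0 .
\end{equation}

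\emph{Step 4: the zeros created by the first observation.}
The density of $\mu_0$ is positive on a set with nonempty interior, so
$dG/d\mu_0$ has at most one entire version. Hence $p_\star$ is the same for all
outcomes in $\Omega_0$. Fix $\theta\in\Theta$ with $p_\star(\theta)\ne0$, and
let $e_1$ be the first coordinate vector. Then
\[
\mathcal Z:=\{t\in\CC:p_\star(\theta+te_1)=0\}
\]
is a deterministic countable set.

Put $y=e_1\cdot(X_1-\theta)$. For some $a>0$ depending on $X_1$,
\[
p_1(\theta+te_1)=(1-w_1)\bigl(1+a\,e^{-(t-y)^2/2}\bigr).
\]
This vanishes at the two points $t_\pm=y\pm\sqrt{2\log a+2\pi i}$. On
$\Omega_0$, both belong to $\mathcal Z$ by \eqref{eq:zeros}. Consequently
$y=(t_++t_-)/2$ lies in the countable set $(\mathcal Z+\mathcal Z)/2$. But $y$
has a density, so $\Omega_0$ has probability zero.
\end{proof}

The final assertion of Theorem~\ref{thm:sharp} follows by combining
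Corollary~\ref{cor:gauss}(iii) with part (i) when $\gamma\le1/2$, and with part
(ii) when $\gamma>1/2$.

\end{document}
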